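\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbf K}
\newcommand{\uE}{\underline E}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
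\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator*{\colim}{colim}

\title{Finiteness and Torsion of Circle Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the total space of an orientable circle fibration over a finitely dominated space is homotopy finite, provided that the fundamental group of the base satisfies the Farrell--Jones conjecture. The same follows for principal bundles of any non-trivial compact connected Lie group. The underlying statement holds for every group: the circle transfer on projective class groups vanishes on the image of the assembly map. We also show that the analogue for Whitehead torsion fails even when the fibre is $\pi_1$-injective. For a non-trivial circle bundle over the torus, the Whitehead transfer is injective on a Bass Nil-group.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

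Mather \cite{Mat65} observed in 1965 that the product of a finitely dominated space with a circle has the homotopy type of a finite complex. In the same year, Kwun--Szczarba \cite{KS65} showed that the product of a homotopy equivalence with a circle is simple. It is natural to ask whether the product can be replaced by an orientable circle fibration.

The effect of a fibration on Wall's finiteness obstruction and on Whitehead torsion is recorded by the transfer homomorphisms of Ehrlich \cite{Ehr79} and Anderson \cite{And74}. For circle fibrations they were described by matrices in \cite{MR82,MP81}. In the orientable case they vanish after projecting back to the base (see \cite{PT78,Luc87}), which makes them hard to detect. Oliver \cite{Oli85} showed that the Whitehead transfer can nevertheless be non-zero, using finite fundamental groups. The transfer for the finiteness obstruction is known to vanish for finite fundamental groups and in other special cases; see \cite{MR82,Luc87}. To our knowledge, it has remained open whether it always vanishes, even when the base has virtually free fundamental group.

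\begin{maintheorem}\label{MainCircle}
Let $E\to B$ be an orientable fibration with fibre $S^1$ over a connected finitely dominated CW-complex. If the Farrell--Jones assembly map to $K_0(\Z[\pi_1B])$ is surjective, then $E$ is homotopy equivalent to a finite CW-complex.
\end{maintheorem}

Call a group a \emph{Farrell--Jones group} if it satisfies the $K$-theoretic Farrell--Jones conjecture with coefficients in additive categories. Such groups satisfy the hypothesis of Theorem~\ref{MainCircle}. They include hyperbolic groups, CAT(0) groups, virtually solvable groups and lattices in connected Lie groups; see \cite{Luc25}. We do not remove the hypothesis. What we prove for an arbitrary group is that the transfer kills the image of the assembly map (Theorem~\ref{Vanishing}). A circle fibration violating Mather's conclusion would therefore disprove the Farrell--Jones conjecture.

\begin{maintheorem}\label{MainLie}
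Let $G$ be a non-trivial compact connected Lie group, and let $B$ be a connected finitely dominated CW-complex whose fundamental group is a Farrell--Jones group. Then the total space of every principal $G$-bundle over $B$ is homotopy equivalent to a finite CW-complex.
\end{maintheorem}

For many $G$ this holds with no condition on $\pi_1B$, by the vanishing theorems of L\"uck \cite{Luc87}. The point of Theorem~\ref{MainLie} is that it also covers tori and $SO(3)$.

In Oliver's examples the fibre has finite order in $\pi_1E$. One might expect that the theorem of Kwun--Szczarba survives when the fibre is $\pi_1$-injective. It fails for the simplest twisted examples.

\begin{maintheorem}\label{MainTorsion}
Let $N\to T^2$ be a principal circle bundle with non-zero Euler number, and let $F$ be a finite group. Then the transfer
\[
\Wh(F\times\Z^2)\longrightarrow \Wh(F\times\pi_1N)
\]
is injective on a subgroup isomorphic to $NK_0(\Z F)$. For $F=C_4$ its image is not finitely generated.
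\end{maintheorem}

The main case of Theorem~\ref{MainCircle} is that of a fibre of finite order. There we write the transfer as a sum of $\ell$-adic terms. We then use a natural way of lifting characters along central extensions to show that these terms are the local components of one global element, so that their sum is zero. Comparing rational and $\ell$-adic classes in colimits over finite subgroups is also the method of Lehner \cite{Leh21}, who studies the map $K_0(\Z\Gamma)\to K_0(\Q\Gamma)$. Theorem~\ref{MainTorsion} is a residue calculation with Gersten's $K_1$-valued torsion \cite{Ger67}, and does not use the Farrell--Jones conjecture.

\section{The Circle Transfer}

\subsection{Preliminaries}

Modules are left modules, and projective modules are finitely generated. If $u$ is a central unit of a ring and $M$ is a projective module, then $[u|M]$ is the class in $K_1$ of multiplication by $u$ on $M$. We extend this notation additively to classes in $K_0$. We write $NK_i(R)$ for the kernel of the map $K_i(R[g])\to K_i(R)$ given by $g\mapsto0$.

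Throughout, $\pi$ is a group, $t\in\pi$ is a central element, and
\[
\Gamma=\pi/\langle t\rangle,\qquad s=1-t .
\]
Thus $\Z\Gamma=\Z\pi/s$. The preimage in $\pi$ of a subgroup $H\le\Gamma$ is denoted by $\widetilde H$.

For a finite group $H$, let $\Ch(H)$ be the group of virtual characters with values in $\overline\Q$. We fix an embedding $\overline\Q\to\overline\Q_\ell$ for every prime $\ell$. An element of $H$ is \emph{$\ell$-singular} if $\ell$ divides its order. We need two classical facts.

\begin{fact}[{\cite[\S\S16.1--16.2]{Ser77}}]\label{Projectives}
Taking characters identifies $K_0(\Z_\ell H)$ with the group of those elements of $\Ch(H)$ which take values in $\Q_\ell$ and vanish on $\ell$-singular elements.
\end{fact}

\begin{fact}[{\cite[Theorem 2.3]{Oli88}, in the language of \cite{Fro83}}]\label{Determinants}
For $k=\Q$ or $\Q_\ell$, the reduced norm is an injection
\[
\Det\colon K_1(kH)\longrightarrow\Hom_{\Gal(\overline k/k)}(\Ch(H),\overline k^\times).
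\]
It is surjective for $k=\Q_\ell$. For $k=\Q$, its image consists of the homomorphisms which are positive on all irreducible symplectic characters. It is compatible with $\Q\to\Q_\ell$, and it turns induction on $K_1$ into precomposition with restriction of characters.
\end{fact}

\subsection{Definition of the Transfer}

Let $R$ be an algebra over $\Z[\langle t\rangle]$, and let $C$ be the complex $R\xrightarrow{s}R$ in degrees $1$ and $0$. Right multiplication by $a\in R$ is an endomorphism of $C$, which is null-homotopic if $a\in sR$. Hence $R/s\mapsto C$ defines an additive functor $T$ from finitely generated free $R/s$-modules to the homotopy category of bounded complexes of projective $R$-modules. Idempotents split in that category, so $T$ extends to projective $R/s$-modules. If $M$ is a projective $R$-module, then $T(M/s)$ is the complex $M\xrightarrow{s}M$.

\begin{definition}
The \emph{transfer} $\trf_0\colon K_0(R/s)\to K_0(R)$ sends $[P]$ to the Euler characteristic of $TP$.
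\end{definition}

This is natural in $R$. The transfer $\trf_1\colon K_1(R/s)\to K_1(R)$ sends an automorphism to the torsion, in the sense of Gersten \cite{Ger67}, of its image under $T$. We only use it when $s$ is not a zero divisor, and then it has the following explicit form.

Let $f\colon M\to M'$ be a map of projective $R$-modules which is an isomorphism modulo $s$. The sequence
\[
0\longrightarrow M\xrightarrow{\ (s,-f)\ }M\oplus M'\xrightarrow{\ f+s\ }M'\longrightarrow0
\]
is the cone of a quasi-isomorphism, so it is split exact. Given a section $\sigma\colon M'\to M\oplus M'$, let $\kappa(f)\in K_1(R)$ be the class of the automorphism
\[
(m,m')\longmapsto(sm,-fm)+\sigma(m')
\]
of $M\oplus M'$. Changing $\sigma$ changes this by an elementary automorphism, so $\kappa(f)$ is well defined. It is additive under direct sums. If $M=M'$ and $\bar f$ is the reduction of $f$, then
\[
\trf_1[\bar f]=\kappa(f).
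\]
For free modules this is the matrix formula of \cite{MP81}. For projective modules it follows by adding a complement and using part (1) of the next lemma.

\begin{lemma}\label{Kappa}
Let $f\colon M\to M'$ be as above.
\begin{enumerate}
\item We have $\kappa(\mathrm{id})=0$, and $\kappa(\theta f)=\kappa(f)$ for every isomorphism $\theta\colon M'\to M''$.
\item The image of $\kappa(f)$ in $K_1(R/s)$ is zero.
\item The image of $\kappa(f)$ in $K_1(R[s^{-1}])$ is $[s|M]-[s|M']$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the identity, the section $(1,0)$ gives the matrix $\left(\begin{smallmatrix}s&1\\-1&0\end{smallmatrix}\right)$, which is a product of elementary matrices. For $\theta f$, the section $(1\oplus\theta)\sigma\theta^{-1}$ gives the conjugate of the original automorphism by $1\oplus\theta$. This proves (1). A split exact sequence stays exact under any change of rings, and $f$ becomes invertible over $R/s$, so the same calculation proves (2). For (3), use the section $(0,s^{-1})$.
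\end{proof}

Part (1) is the two-term form of the principle that an automorphism commuting with a map induces zero torsion on its cofibre; compare \cite[\S2.1]{Gol26}.

\begin{fact}[{\cite{Ehr79,And74,MR82,MP81}; see also \cite{Luc86}}]\label{Geometry}
Let $E\to B$ be an orientable circle fibration over a connected CW-complex. The class $t$ of the fibre is central in $\pi=\pi_1E$, and $\Gamma=\pi_1B$.
\begin{enumerate}
\item If $B$ is finitely dominated then so is $E$, and the unreduced Wall obstructions satisfy $w(E)=\trf_0w(B)$ in $K_0(\Z\pi)$.
\item The map $\trf_1$ descends to $\Wh(\Gamma)\to\Wh(\pi)$. If $E\to B$ is a circle bundle, it sends the torsion of a homotopy equivalence $B'\to B$ of finite complexes to the torsion of the induced map of total spaces.
\end{enumerate}
\end{fact}

\subsection{The Image of Assembly}

Let $H_*^\Gamma(-;\K_R)$ be the equivariant homology theory of Davis--L\"uck \cite{DL98}, whose value on $\Gamma/H$ is the non-connective $K$-theory $K_*(RH)$. Let $\uE\Gamma$ and $E_{\mathrm{vc}}\Gamma$ be the classifying spaces for the families of finite and of virtually cyclic subgroups. The assembly map in Theorem~\ref{MainCircle} is
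\[
H_0^\Gamma(E_{\mathrm{vc}}\Gamma;\K_\Z)\longrightarrow H_0^\Gamma(\mathrm{pt};\K_\Z)=K_0(\Z\Gamma).
\]

For a finite group $H$ we have $K_i(\Z H)=0$ for $i\le-2$, and $K_i(RH)=0$ for $i<0$ when $R$ is $\Q$, $\Q_\ell$ or $\Z_\ell$ \cite{Car80}. For these three rings it follows that
\begin{equation}\label{Colimit}
H_0^\Gamma(\uE\Gamma;\K_R)=\mathcal K(R):=\colim_{H}K_0(RH).
\end{equation}
The colimit runs over the finite subgroups of $\Gamma$, with induction along inclusions and conjugations as structure maps.

\begin{lemma}\label{Generators}
The image of the assembly map is generated by
\begin{enumerate}
\item[(a)] the image of $H_0^\Gamma(\uE\Gamma;\K_\Z)$, and
\item[(b)] the images of the groups $NK_0(\Z F,\alpha)=\ker\bigl(K_0(\Z F_\alpha[z])\to K_0(\Z F)\bigr)$, where $F\rtimes_\alpha\langle z\rangle\le\Gamma$ with $F$ finite and $z$ of infinite order.
\end{enumerate}
Every class of either type is a sum of classes induced along homomorphisms $\Gamma'\to\Gamma$ from finitely generated virtually free groups.
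\end{lemma}

\begin{proof}
By \cite{DQR11}, the source of the assembly map does not change if we replace $E_{\mathrm{vc}}\Gamma$ by the classifying space $Y$ for the family of finite subgroups and subgroups of the form $F\rtimes\Z$ with $F$ finite. The space $Y\times\uE\Gamma$ is a model for $\uE\Gamma$.

The relative groups of the projection $X\times\uE\Gamma\to X$ form a homology theory in the $\Gamma$-space $X$. It vanishes on $\Gamma/H$ for finite $H$. On $\Gamma/(F\rtimes_\alpha\Z)$ its value is $NK_*(\Z F,\alpha)\oplus NK_*(\Z F,\alpha^{-1})$, by the twisted Bass--Heller--Swan decomposition \cite{FH70,LS16}. These groups vanish in negative degrees \cite[Theorem 2.1]{FJ95}. So the degree zero relative group for $Y$ is generated by those of the orbits of vertices. This proves the first claim.

The second claim is clear for type (b). Since $K_i(\Z H)=0$ for $i\le-2$, a class of type (a) comes from the $1$-skeleton of $\uE\Gamma$, and hence from a cocompact subgraph. This subgraph is a finite disjoint union of spaces $\Gamma\times_{\Gamma_j}Y_j$ with $Y_j$ connected. The action of $\Gamma_j$ lifts to an action on the universal covering tree of $Y_j$ of an extension $\Gamma_j'$ of $\Gamma_j$ by $\pi_1Y_j$. That action is cocompact with finite stabilizers, so $\Gamma_j'$ is finitely generated and virtually free. The kernel of $\Gamma_j'\to\Gamma$ acts freely on the tree. Induction therefore identifies the $\Gamma_j'$-homology of the tree with the $\Gamma$-homology of $\Gamma\times_{\Gamma_j}Y_j$, compatibly with assembly.
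\end{proof}

\subsection{A Local Formula}

Let $R$ be a ring without additive torsion and let $m\ge1$. The relative group $K_0(R,R[1/m])$ is generated by triples $(M,\varphi,M')$, where $M$ and $M'$ are projective and $\varphi\colon M[1/m]\to M'[1/m]$ is an isomorphism. There is an exact sequence
\begin{equation}\label{Localization}
K_1(R)\to K_1(R[1/m])\xrightarrow{\ \delta\ }K_0(R,R[1/m])\to K_0(R),
\end{equation}
in which the last map sends a triple to $[M']-[M]$. The relative group is the Grothendieck group of finitely presented $m$-power torsion modules of projective dimension at most one \cite[IX \S6]{Bas68}. It does not change when $R$ is replaced by its $m$-adic completion \cite[Appendice 5]{Kar74}.

Let $\Lambda_\ell$ be the $\ell$-adic completion of $\Z\pi$. We obtain homomorphisms
\[
\partial_\ell\colon K_1(\Lambda_\ell[1/\ell])\xrightarrow{\ \delta\ }K_0(\Lambda_\ell,\Lambda_\ell[1/\ell])\cong K_0(\Z\pi,\Z[1/\ell]\pi)\longrightarrow K_0(\Z\pi).
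\]
An element $v\in K_1(\Q\pi)$ is defined over $\Z[1/m]\pi$ for some $m$, and the $m$-adic completion of $\Z\pi$ is $\prod_{\ell\mid m}\Lambda_\ell$. So \eqref{Localization} shows that $\partial_\ell v=0$ for almost all $\ell$, and that
\begin{equation}\label{Reciprocity}
\sum_\ell\partial_\ell v=0\qquad\text{for all }v\in K_1(\Q\pi).
\end{equation}

Now suppose that $t$ has finite order $m$, and put
\[
e=\frac1m\sum_{i=0}^{m-1}t^i,\qquad u=1-t+e .
\]
If $t$ acts on a representation by the scalar $\zeta$, then $u$ acts by the scalar $u_\zeta$, where $u_1=1$ and $u_\zeta=1-\zeta$ for $\zeta\ne1$. In particular $u$ is a unit of $\Z[1/m][\langle t\rangle]$.

\begin{proposition}\label{LocalFormula}
Suppose that $t$ has finite order $m$. There are homomorphisms $\rho_\ell\colon K_0(\Lambda_\ell/s)\to K_0(\Z\pi)$, for the primes $\ell\mid m$, with the following properties.
\begin{enumerate}
\item For $x\in K_0(\Z\Gamma)$ with images $x_\ell\in K_0(\Lambda_\ell/s)$, we have $\trf_0x=\sum_{\ell\mid m}\rho_\ell(x_\ell)$.
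\item For a projective $\Lambda_\ell$-module $M$, we have $\rho_\ell[M/s]=\partial_\ell[u|M[1/\ell]]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be a $\Z[\langle t\rangle]$-algebra without additive torsion, and put $S=R[1/m]$. The complex $C[1/m]$ has homology $H_1=eS$ and $H_0=S/sS$. The identity map from degree $1$ to degree $0$ induces an isomorphism between these projective $S$-modules, and it commutes with right multiplication. Passing to sums and summands gives an isomorphism
\[
\psi_P\colon H_1(TP)[1/m]\longrightarrow H_0(TP)[1/m]
\]
of projective $S$-modules, natural in the projective $R/s$-module $P$. The other homology groups of $TP$ vanish.

The refined Euler characteristic of Proposition~\ref{Refined} now gives a homomorphism
\[
K_0(R/s)\longrightarrow K_0(R,S),\qquad[P]\longmapsto\chi(TP,\psi_P),
\]
which lifts $\trf_0$ and is natural in $R$. Suppose that $P=M/s$ for a projective $R$-module $M$. Split the complex $M\xrightarrow{s}M$ over $S$ using $e$. The resulting isomorphism from degree $1$ to degree $0$ is $s$ on the image of $1-e$ and the identity on the image of $e$. So it is $u$, and $\chi(TP,\psi_P)=\delta[u|M[1/m]]$.

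Define $\rho_\ell$ by taking $R=\Lambda_\ell$ and composing with $K_0(\Lambda_\ell,\Lambda_\ell[1/\ell])\to K_0(\Z\pi)$. We have just proved (2), and (1) is naturality for $\Z\pi\to\prod_{\ell\mid m}\Lambda_\ell$.
\end{proof}

\begin{corollary}\label{Reduction}
Suppose that $t$ has finite order $m$. If $x\in K_0(\Z\Gamma)$ maps to zero in $K_0(\F_\ell\Gamma)$ for every prime $\ell\mid m$, then $\trf_0x=0$.
\end{corollary}

\begin{proof}
The element $\ell$ lies in the Jacobson radical of $\Lambda_\ell$, and hence in that of $\Lambda_\ell/s$. So the reduction $K_0(\Lambda_\ell/s)\to K_0(\F_\ell\Gamma)$ is injective, and every $x_\ell$ is zero.
\end{proof}

\section{Main Results}

\subsection{Lifting Characters}

To use Proposition~\ref{LocalFormula} we must lift classes from $K_0(\Z_\ell H)$ to $K_0(\Z_\ell\widetilde H)$. For a single prime one could take projective covers. In order to apply \eqref{Reciprocity}, however, we need one lifting rule that works at all primes at once. Let $\Inf\colon\Ch(H)\to\Ch(\widetilde H)$ be inflation. Its adjoint $\Def$ takes $t$-coinvariants.

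\begin{proposition}\label{Lifting}
Suppose that $t$ has finite order. There are homomorphisms $L\colon\Ch(H)\to\Ch(\widetilde H)$, one for each finite subgroup $H\le\Gamma$, such that:
\begin{enumerate}
\item $\Def\circ L=\mathrm{id}$;
\item $L$ commutes with induction along inclusions and conjugations in $\Gamma$;
\item the values of $L\theta$ are integer linear combinations of values of $\theta$;
\item for every prime $\ell$, if $\theta$ vanishes on $\ell$-singular elements then so does $L\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\pi\to\Gamma$ is a composite of central extensions with cyclic kernels of prime power order, and the four properties are preserved by composition. So we may assume that the order of $t$ is a power of a prime $p$.

For an element $h$ of a finite group, write $h_{p'}$ for its $p$-regular part. For a class function $\theta$, define
\[
(b\theta)(h)=\theta(h_{p'}),\qquad(\beta\theta)(g)=\sum_{h:\ h_{p'}=g}\theta(h).
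\]
The operator $b$ is the classical Brauer lift of reduction modulo $p$. It is an Adams operation, so it preserves virtual characters. It commutes with restriction and inflation. The operator $\beta$ is the adjoint of $b$ for the usual inner product. Hence $\beta$ preserves virtual characters and commutes with induction and with $\Def$. We set
\[
L=\beta\circ\Inf+\Inf\circ(1-\beta).
\]

Since $\Def\circ\Inf=\mathrm{id}$, we get $\Def\circ L=\beta+(1-\beta)$, which is (1). For $H\le H'$, inflation intertwines induction from $H$ to $H'$ with induction from $\widetilde H$ to $\widetilde H'$. All the operators also commute with conjugation, so (2) holds. Property (3) is visible in the formula.

For (4), first let $\ell\ne p$. Then $h\in\widetilde H$ is $\ell$-singular if and only if its image in $H$ is. In either group, $h$ is $\ell$-singular if and only if $h_{p'}$ is. So both $\Inf$ and $\beta$ preserve vanishing on $\ell$-singular elements. Now let $\ell=p$. If $\theta$ vanishes on $p$-singular elements then $\beta\theta=\theta$, and so $L\theta=\beta\Inf\theta$. Every function in the image of $\beta$ vanishes on $p$-singular elements.
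\end{proof}

We do not claim that $L$ takes rational representations to virtual rational representations, since it gives no control of Schur indices. This does no harm, because Fact~\ref{Determinants} only asks for Galois equivariance and positivity.

\begin{proposition}\label{Omega}
Suppose that $t$ has finite order. For $k=\Q$ or $\Q_\ell$, and finite $H\le\Gamma$, there are homomorphisms
\[
\omega\colon K_0(kH)\longrightarrow K_1(k\widetilde H)
\]
which are compatible with induction, with conjugation and with $\Q\to\Q_\ell$. Moreover, every $\theta\in K_0(\Z_\ell H)$ has a lift $\widetilde\theta\in K_0(\Z_\ell\widetilde H)$ such that
\[
\omega(\theta\otimes\Q_\ell)=[u|\widetilde\theta\otimes\Q_\ell].
\]
\end{proposition}

\begin{proof}
We identify elements of $K_0(kH)$ with their characters. For $\chi\in\Ch(\widetilde H)$, let $\chi_\zeta$ be the part of $\chi$ on which $t$ acts by the root of unity $\zeta$. Given $\theta\in K_0(kH)$, consider the homomorphism
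\[
D_\theta\colon\Ch(\widetilde H)\to\overline k^\times,\qquad
D_\theta(\chi)=\prod_\zeta u_\zeta^{\langle L\theta,\chi_\zeta\rangle}.
\]
The character $L\theta$ is $k$-valued by Proposition~\ref{Lifting}(3), so $D_\theta$ is $\Gal(\overline k/k)$-equivariant. On an irreducible symplectic representation $t$ acts by $\pm1$. Since $u_1=1$ and $u_{-1}=2$, the value of $D_\theta$ on its character is positive. By Fact~\ref{Determinants} there is a unique $\omega(\theta)$ with $\Det\omega(\theta)=D_\theta$.

This construction is additive, and it is compatible with conjugation and with $\Q\to\Q_\ell$. Restriction commutes with $\chi\mapsto\chi_\zeta$. Hence Frobenius reciprocity and Proposition~\ref{Lifting}(2) give compatibility with induction.

Let $\theta\in K_0(\Z_\ell H)$. By Fact~\ref{Projectives} and parts (3) and (4) of Proposition~\ref{Lifting}, there is a class $\widetilde\theta\in K_0(\Z_\ell\widetilde H)$ with character $L\theta$. Its reduction modulo $s$ has character $\Def L\theta=\theta$, so it equals $\theta$. Finally, let $\chi$ be an irreducible character on which $t$ acts by $\zeta$. The value of $\Det[u|\widetilde\theta\otimes\Q_\ell]$ at $\chi$ is $u_\zeta$ raised to the multiplicity of $\chi$ in $\widetilde\theta$, which is $D_\theta(\chi)$.
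\end{proof}

\subsection{Vanishing Theorem}

When $t$ has infinite order we use the algebraic form of Mather's argument. Results of this kind are well known (compare \cite{Luc87}), and we include the short proof.

\begin{lemma}\label{Mather}
If $t$ has infinite order and $\Gamma$ is finitely generated and virtually free, then $\trf_0=0$.
\end{lemma}

\begin{proof}
Since $H^2(\Gamma;\Q)=0$, the element $t$ has infinite order in the finitely generated group $H_1(\pi)$. Choose a surjection $\pi\to\Z$ which is non-zero on $t$, and call its kernel $\pi_0$. Then $\pi_0$ maps isomorphically onto a subgroup of finite index in $\Gamma$.

Let $P$ be a projective $\Z\Gamma$-module. As $s$ is not a zero divisor, $TP$ is a projective resolution of $P$ over $\Z\pi$. The module $P$ is finitely generated projective over $\Z\pi_0$, so $\Z[\pi/\pi_0]\otimes_\Z P\cong\Z\pi\otimes_{\Z\pi_0}P$ is finitely generated projective over $\Z\pi$. Tensoring
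\[
0\to\Z[\pi/\pi_0]\to\Z[\pi/\pi_0]\to\Z\to0
\]
with $P$ gives a second projective resolution of $P$. Its Euler characteristic is zero.
\end{proof}

\begin{theorem}\label{Vanishing}
Let $\pi$ be any group and let $t\in\pi$ be central. Then the transfer $\trf_0\colon K_0(\Z\Gamma)\to K_0(\Z\pi)$ vanishes on the image of the assembly map.
\end{theorem}

\begin{proof}
Suppose first that $t$ has infinite order. By Lemma~\ref{Generators}, it is enough to treat a class induced along $\Gamma'\to\Gamma$, with $\Gamma'$ finitely generated and virtually free. By naturality, its transfer is induced from the transfer for the central extension $\Gamma'\times_\Gamma\pi\to\Gamma'$. That is zero by Lemma~\ref{Mather}.

From now on $t$ has finite order $m$. Consider a class of type (b) in Lemma~\ref{Generators}. Its image in $K_0(\F_\ell\Gamma)$ comes from $NK_0(\F_\ell F,\alpha)$. The radical $J$ of $\F_\ell F$ is nilpotent and $\alpha$-invariant, so this group equals $NK_0(\F_\ell F/J,\alpha)$. The latter vanishes because $\F_\ell F/J$ is semisimple and hence regular \cite{FH70}. By Corollary~\ref{Reduction}, the class has zero transfer.

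It remains to treat the image $x\in K_0(\Z\Gamma)$ of a class $\xi\in H_0^\Gamma(\uE\Gamma;\K_\Z)$. Changing coefficients and using \eqref{Colimit}, we obtain classes
\[
\xi_\Q\in\mathcal K(\Q),\qquad\xi_\ell\in\mathcal K(\Z_\ell),
\]
and for each $\ell$ these have the same image $\eta_\ell\in\mathcal K(\Q_\ell)$. The maps $\omega$ of Proposition~\ref{Omega} are compatible with induction and conjugation, and inner automorphisms act trivially on $K_1$. So induction from the groups $\widetilde H$ to $\pi$ gives homomorphisms
\[
\omega_\Q\colon\mathcal K(\Q)\to K_1(\Q\pi),\qquad
\omega_\ell\colon\mathcal K(\Q_\ell)\to K_1(\Lambda_\ell[1/\ell]).
\]
Put $v=\omega_\Q(\xi_\Q)$. Its image in $K_1(\Lambda_\ell[1/\ell])$ is $\omega_\ell(\eta_\ell)$.

We compute this image using $\xi_\ell$. Represent $\xi_\ell$ by a finite sum of classes $\theta_j\in K_0(\Z_\ell H_j)$. Take the lifts $\widetilde\theta_j$ from Proposition~\ref{Omega}, and let $\widetilde x_\ell\in K_0(\Lambda_\ell)$ be the sum of the classes which they induce. Assembly commutes with change of coefficients, so $\widetilde x_\ell$ reduces to $x_\ell\in K_0(\Lambda_\ell/s)$. Proposition~\ref{Omega} gives
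\[
\omega_\ell(\eta_\ell)=[u|\widetilde x_\ell[1/\ell]].
\]
If $\ell\mid m$, then $\partial_\ell v=\rho_\ell(x_\ell)$ by Proposition~\ref{LocalFormula}(2). If $\ell\nmid m$, then $u$ is a unit of $\Lambda_\ell$, and so $\partial_\ell v=0$. By Proposition~\ref{LocalFormula}(1) and \eqref{Reciprocity},
\[
\trf_0x=\sum_{\ell\mid m}\rho_\ell(x_\ell)=\sum_\ell\partial_\ell v=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainCircle}]
By hypothesis $w(B)$ lies in the image of the assembly map. Fact~\ref{Geometry} and Theorem~\ref{Vanishing} show that $E$ is finitely dominated with $w(E)=0$. By Wall's theorem \cite{Wal65}, it is homotopy finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainLie}]
Let $E\to B$ be the bundle, and choose a circle subgroup $S^1\le G$. The space $E/S^1$ fibres over $B$ with fibre a closed manifold, so it is finitely dominated \cite{Ehr79}. The map $\pi_1(E/S^1)\to\pi_1B$ is surjective, and its kernel is finitely generated abelian. Hence the preimage of any virtually cyclic subgroup is virtually poly-$\Z$, and is a Farrell--Jones group by \cite{BFL14}. A group surjecting onto a Farrell--Jones group with this property of preimages is itself a Farrell--Jones group; see again \cite{BFL14}. So Theorem~\ref{MainCircle} applies to $E\to E/S^1$.
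\end{proof}

\subsection{Non-vanishing Theorem}

Fix $d\ge1$. The circle bundle over $T^2$ with Euler number $\pm d$ has fundamental group
\[
\mathcal H_d=\langle g,h,t\mid t\text{ is central},\ hgh^{-1}=gt^d\rangle .
\]
Let $R$ be any ring and put $A=R[g]$. Multiplication by $h$ defines a homomorphism
\[
\mu\colon K_0(A)\longrightarrow K_1(R[g^{\pm1},h^{\pm1}]),\qquad
[P]\longmapsto[h|R[g^{\pm1},h^{\pm1}]\otimes_AP].
\]

We will detect $\trf_1\circ\mu$ using residues. The ring $D=A[t^{\pm1},s^{-1}]$ is a localization of each of
\[
D_0=A[t,s^{-1}],\qquad D_\infty=A[t^{-1},(1-t^{-1})^{-1}].
\]
If a square matrix over $D_0$ or $D_\infty$ becomes invertible over $D$, then its cokernel is a finitely generated projective $A$-module. Taking the class of this cokernel defines the residue homomorphisms $r_0,r_\infty\colon K_1(D)\to K_0(A)$; see \cite[XII \S7]{Bas68}. We use the following standard properties.
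\begin{enumerate}
\item[(R1)] The map $r_0$ vanishes on the image of $K_1(D_0)$, and $r_\infty$ vanishes on the image of $K_1(D_\infty)$.
\item[(R2)] For a projective $A[t^{-1}]$-module $M$, we have $r_\infty[t|D\otimes M]=-[M/t^{-1}M]$.
\item[(R3)] We have $r_0+r_\infty=0$ on the image of $K_1(A[t^{\pm1}])$.
\end{enumerate}
To check (R3), recall from the Bass--Heller--Swan theorem that $K_1(A[t^{\pm1}])$ is generated by $K_1(A)$, by the matrices $1-\nu t^{\pm1}$ with $\nu$ nilpotent over $A$, and by the classes $[t|U[t^{\pm1}]]$ with $U$ projective over $A$. Both residues vanish on the first two kinds, and they are $[U]$ and $-[U]$ on the third. By (R1) and (R3), $r_0$ vanishes on the images of both $K_1(A[t])$ and $K_1(A[t^{-1}])$.

\begin{proposition}\label{Heisenberg}
Let $n\in NK_0(R)\subset K_0(A)$. If $\trf_1\mu(n)\in K_1(R\mathcal H_d)$ is an integer multiple of the class $[t]$, then $n=0$.
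\end{proposition}

\begin{proof}
Write $n=[P]-[P_0]$, where $P$ is a projective $A$-module and $P_0=A\otimes_RP/gP$. Let $P$ be the row space of an idempotent matrix $\varepsilon(g)$ over $A$. Put $S=R[g^{\pm1},t^{\pm1}]$, and let $\alpha$ be the automorphism of $S$ given by conjugation by $h$. It fixes $R[t^{\pm1}]$ and sends $g$ to $gt^d$. Let $i\colon S\to R\mathcal H_d=S_\alpha[h^{\pm1}]$ be the inclusion.

We first compute the transfer. For $j\in\Z$, let $M_j$ be the row space over $A[t^{\pm1}]$ of the idempotent $\varepsilon_j=\varepsilon(gt^{dj})$. Right multiplication by $\varepsilon_1$ is a map $f\colon M_0\to M_1$, which reduces to the identity of $P$ modulo $s$. Set
\[
\kappa=\kappa(f)\in K_1(A[t^{\pm1}]).
\]
At $g=0$ the map $f$ is the identity, so $\kappa$ lies in the subgroup $NK_1(R[t^{\pm1}])$.

Over $R\mathcal H_d$ we have $\varepsilon_1h=h\varepsilon_0$. So right multiplication by $h$ is an isomorphism $\theta$ from the module induced by $M_1$ to the module induced by $M_0$. The composite $\theta f$ reduces modulo $s$ to the automorphism defining $\mu[P]$. By Lemma~\ref{Kappa}(1), we get $\trf_1\mu[P]=i_*\kappa$. For $P_0$ the idempotent does not depend on $g$, so the same calculation gives zero. Thus
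\[
\trf_1\mu(n)=i_*\kappa .
\]

Now suppose that $i_*(\kappa-c[t])=0$ for an integer $c$. By Farrell--Hsiang \cite{FH70}, the kernel of $i_*$ on $K_1(S)$ is the image of $1-\alpha$. The Bass--Heller--Swan decomposition in the variable $g$ is
\[
K_1(S)=\bigl(K_1(R[t^{\pm1}])\oplus K_0(R[t^{\pm1}])\bigr)\oplus NK_1(R[t^{\pm1}])\oplus NK_1(R[t^{\pm1}]),
\]
where the two Nil-terms belong to $g$ and to $g^{-1}$. The automorphism $\alpha$ preserves each of the three displayed summands. The class $[t]$ lies in the first and $\kappa$ lies in the second. Projecting to the second, we find
\[
\kappa=\lambda-\alpha\lambda\qquad\text{for some }\lambda\in NK_1(R[t^{\pm1}])\subset K_1(A[t^{\pm1}]).
\]

Represent $\lambda$ by an invertible matrix which is congruent to the identity modulo $g$. Every non-constant monomial in this matrix or its inverse is divisible by $g$. So for large $j$, the class $\alpha^j\lambda$ comes from $K_1(A[t])$ and the class $\alpha^{-j}\lambda$ comes from $K_1(A[t^{-1}])$. Fix such a $j\ge1$, and put
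\[
\kappa^+=\sum_{a=0}^{j-1}\alpha^a\kappa,\qquad\kappa^-=\sum_{a=-j}^{-1}\alpha^a\kappa .
\]
Then $\kappa^++\kappa^-=\alpha^{-j}\lambda-\alpha^j\lambda$, and therefore
\begin{equation}\label{ResidueZero}
r_0(\kappa^+)+r_0(\kappa^-)=0 .
\end{equation}

Finally we compute these residues directly. By Lemma~\ref{Kappa}(3), the image of $\alpha^a\kappa$ in $K_1(D)$ is $[s|M_a]-[s|M_{a+1}]$. The sums telescope, so in $K_1(D)$ we have
\[
\kappa^+=[s|M_0]-[s|M_j],\qquad\kappa^-=[s|M_{-j}]-[s|M_0].
\]
The modules $M_0$ and $M_j$ are defined over $A[t]$, and $s$ is a unit of $D_0$. So $r_0(\kappa^+)=0$ by (R1). The modules $M_{-j}$ and $M_0$ are defined over $A[t^{-1}]$, and their reductions at $t^{-1}=0$ are $P_0$ and $P$. Since $s=-t(1-t^{-1})$, properties (R1) and (R2) give
\[
r_\infty(\kappa^-)=-[P_0]+[P]=n .
\]
By (R3) we have $r_0(\kappa^-)=-n$. Now \eqref{ResidueZero} gives $n=0$.
\end{proof}

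\begin{proof}[Proof of Theorem~\ref{MainTorsion}]
Take $R=\Z F$, $\pi=F\times\mathcal H_d$ and $\Gamma=F\times\Z^2$. We show that the composite
\[
NK_0(\Z F)\xrightarrow{\ \mu\ }\Wh(\Gamma)\xrightarrow{\ \trf_1\ }\Wh(\pi)
\]
is injective. Suppose that $\trf_1\mu(n)=[\pm\gamma]$ in $K_1(\Z\pi)$, with $\gamma\in\pi$. By Lemma~\ref{Kappa}(2), this class maps to zero in $K_1(\Z\Gamma)$. Taking the determinant over $\Z[\Gamma^{\mathrm{ab}}]$ shows that the sign is positive and that $\gamma$ lies in $[\pi,\pi]\langle t\rangle$. Hence $[\pm\gamma]$ is a multiple of $[t]$, and $n=0$ by Proposition~\ref{Heisenberg}. For the last statement, $NK_0(\Z C_4)$ is an infinite-dimensional $\F_2$-vector space \cite{Wei09}.
\end{proof}

\begin{example}
Let $X$ be the lens space $S^3/C_4$, and let $N\to T^2$ be the Heisenberg manifold. Every element of $\Wh(C_4\times\Z^2)$ is the torsion of a smooth h-cobordism on the $5$-manifold $X\times T^2$. All of these become trivial after taking the product with $S^1$. By Theorem~\ref{MainTorsion}, infinitely many of them remain pairwise distinct after pulling back the circle bundle $X\times N\to X\times T^2$.
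\end{example}

\begin{remark}
The classes which survive in Theorem~\ref{MainTorsion} are products of $h$ with elements of $NK_0$. Their analogues in $K_0$ would be products of $h$ with elements of $NK_{-1}$. The vanishing of negative Nil-groups of finite groups, used in Lemma~\ref{Generators}, is what excludes them from Theorem~\ref{Vanishing}.
\end{remark}

We end with two problems that our arguments leave open.

\begin{question}
Over a base whose fundamental group is a Farrell--Jones group, does the Whitehead transfer vanish for principal $T^2$-bundles and principal $SO(3)$-bundles?
\end{question}

\begin{question}
Does Theorem~\ref{MainCircle} extend to fibrations with homotopically trivial fibre transport whose fibre is any connected finite complex of Euler characteristic zero?
\end{question}

\appendix

\section{Refined Euler Characteristics}

We give the details of the construction used in Proposition~\ref{LocalFormula}. It is the refined Euler characteristic of Burns \cite{Bur04}. It is usually stated for orders in semisimple algebras, whereas we need it for group rings of infinite groups.

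\begin{proposition}\label{Refined}
Let $R$ be a ring without additive torsion, and put $S=R[1/m]$. Let $X$ be a bounded complex of projective $R$-modules. Suppose that the homology of $X[1/m]$ is projective over $S$ and concentrated in degrees $0$ and $1$, and let $\psi\colon H_1\to H_0$ be an isomorphism. Then there is a class $\chi(X,\psi)\in K_0(R,S)$ lifting the Euler characteristic of $X$. It is additive under direct sums, natural in $R$, and invariant under chain homotopy equivalences compatible with $\psi$.
\end{proposition}

\begin{proof}
Write $Z_i$ and $B_i$ for the cycles and boundaries of $X[1/m]$. By induction from the lowest degree, these are projective and the sequences
\[
0\to B_i\to Z_i\to H_i\to0,\qquad0\to Z_i\to X_i[1/m]\to B_{i-1}\to0
\]
split. A choice of splittings gives $X_i[1/m]\cong B_i\oplus H_i\oplus B_{i-1}$, and hence an isomorphism
\[
\varphi\colon X_{\mathrm{odd}}[1/m]\cong H_1\oplus\bigoplus_iB_i\xrightarrow{\ \psi\oplus1\ }H_0\oplus\bigoplus_iB_i\cong X_{\mathrm{even}}[1/m].
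\]
Let $\chi(X,\psi)$ be the class of the triple $(X_{\mathrm{odd}},\varphi,X_{\mathrm{even}})$. Other splittings change $\varphi$ by unipotent triangular automorphisms. These are trivial in $K_1(S)$, so the class is well defined. It lifts the Euler characteristic, and it is compatible with isomorphisms, direct sums and change of rings.

If $X$ is contractible, the splittings can be chosen over $R$. Then $\varphi$ comes from an isomorphism over $R$, and the class is zero. Finally, let $f\colon X\to X'$ be a chain homotopy equivalence. The inclusions of $X$ and $X'$ in the mapping cylinder of $f$ are degreewise split with contractible quotients, so they split as maps of complexes. This gives an isomorphism $X\oplus\mathrm{cone}(f)\cong X'\oplus\mathrm{cone}(\mathrm{id}_X)$ which induces $f_*$ on homology. Homotopy invariance follows.
\end{proof}

\end{document}
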